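\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SN}{\mathfrak{S}_s}
\newcommand{\SR}{\mathfrak{R}_s}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title[The critical fractional Neumann problem in the halfspace]{A short existence proof for the critical \\ fractional Neumann problem in the halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Sobolev inequality, extremal functions, nonlocal Neumann condition.}

\begin{abstract}
Let $s\in(0,1)$ and $n>2s$. We give a short proof of the recent theorem that the fractional Sobolev constant of the halfspace with nonlocal Neumann conditions is attained. We use an almost minimizer as a competitor in a smaller halfspace, and deduce that it has a large average on some cube centered on the boundary. After rescaling, this gives a nonzero weak limit. The proof needs no comparison with the whole space, and no extension operators, cutoffs or rearrangements. The same idea also gives a quantitative gap between the halfspace and whole-space constants.
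\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setting and main results}
This note gives an elementary construction of a least energy solution of
\begin{equation}\label{pb}
\begin{cases}
(-\Delta)^s u=u^{p-1}&\text{in }\R^n_+,\\
\mathcal N_s u=0&\text{in }\R^n_-,
\end{cases}
\qquad p:=2^*_s=\frac{2n}{n-2s}.
\end{equation}
Throughout, $s\in(0,1)$ and $n>2s$. We write $x=(x',x_n)$, with $x'$ absent if $n=1$, and $\R^n_\pm:=\{\pm x_n>0\}$. The fractional Laplacian and the nonlocal normal derivative of~\cite{DRV} are
\[
(-\Delta)^su(x):=c_{n,s}\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\qquad
\mathcal N_su(x):=c_{n,s}\int_{\R^n_+}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\]
where $c_{n,s}>0$ is any fixed normalizing constant.

For measurable $u:\R^n\to\R$ and $Z\subseteq\R^n\times\R^n$, and for $t\in\R$, set
\[
\E(u;Z):=\frac{c_{n,s}}2\iint_Z\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dx\,dy,
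\qquad
Q_t:=\big\{(x,y):\max\{x_n,y_n\}>t\big\}.
\]
The energy of~\eqref{pb} is $\E(u):=\E(u;Q_0)$, and its Sobolev constant is the finite number
\begin{equation}\label{S}
\SN:=\inf\big\{\E(u):\ u:\R^n\to\R\text{ measurable},\ \|u\|_{L^p(\R^n_+)}=1\big\}.
\end{equation}
We give a new proof of the following result of DelaTorre, Dipierro, Pistoia and Valdinoci \cite[Theorem~1.1]{DDPV}, found independently by Cinti, Talluri and Weth~\cite{CTW}.

\begin{theorem}\label{main}
For every $s\in(0,1)$ and $n>2s$, problem~\eqref{S} has a minimizer.
\end{theorem}

\begin{corollary}\label{sol}
Problem~\eqref{pb} has a nonnegative weak solution which does not vanish identically in~$\R^n_+$.
\end{corollary}

The method also relates $\SN$ to the whole-space constant and to the regional constant,
\[
\SN^\star:=\inf_{\|u\|_{L^p(\R^n)}=1}\E(u;\R^n\times\R^n),
\qquad
\SR:=\inf_{\|u\|_{L^p(\R^n_+)}=1}\E(u;\R^n_+\times\R^n_+).
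\]

\begin{theorem}\label{gap}
The constant $\SR$ is positive, and
\begin{equation}\label{gapeq}
(\SN^\star)^{\frac n{2s}}\ge\SN^{\frac n{2s}}+\SR^{\frac n{2s}}.
\end{equation}
In particular, $\SN<\SN^\star$.
\end{theorem}

The positivity of $\SR$ is in~\cite{MN}, and the inequality $\SN<\SN^\star$ is due to~\cite{CTW,DDPV}. The quantitative form~\eqref{gapeq} appears to be new. Here it is a by-product: Theorem~\ref{gap} is not used to prove Theorem~\ref{main}.

The earlier proofs of Theorem~\ref{main} have two parts. The first part proves $\SN<\SN^\star$. Both \cite{CTW} and~\cite{DDPV} do this by centering Lieb's explicit whole-space extremal~\cite{L} at a large distance $d$ from the boundary. The second part shows that this strict inequality prevents loss of compactness. It is a theorem of Musina and Nazarov \cite[Theorem~1.3]{MN}, which is quoted in~\cite{CTW} and reproved in~\cite{DDPV}. Both compactness proofs replace the exterior values by the Neumann extension, estimate this extension in Lebesgue spaces, and localize the energy with cutoff functions. The proof in~\cite{DDPV} also uses Helly's theorem and a rearrangement in $x'$. (The rearrangement makes the minimizer radial in $x'$, a property that we do not discuss.)

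We replace both parts by one comparison of the halfspace with a translate of itself. Given an almost minimizer, we move the boundary upwards until it has swept a slab on which the $L^p$ norm equals a small number $\delta$. The function is still admissible in the smaller halfspace, so the discarded energy is at most of order $\delta^p$. On the other hand, if the function has small averages on all cubes centered on the boundary, a pointwise inequality shows that the discarded energy is at least of order $\delta^2$. Since $p>2$, one of these averages must be large, and rescaling the corresponding cube gives a nonzero weak limit.

Several ingredients are borrowed. The competition between $\delta^2$ and $\delta^p$ is modeled on the one between $d^{-(n-2s)}$ and $d^{-n}$ in the computations of~\cite{CTW,DDPV}. The pointwise inequality is a one-sided version of Brezis' averaging proof of the fractional Sobolev inequality (see~\cite{VS}), with the radius chosen in the manner of Hedberg~\cite{H}. Using scale-invariant averages to find a nonzero weak limit is familiar from~\cite{PP,VS}, and the passage from such a limit to a minimizer is the classical argument of~\cite{BL,L}. What is new is the comparison performed on the minimizing sequence itself, in Step~1 of Section~\ref{secmain}. Apart from basic measure theory and Hilbert space theory, we quote only the Brezis--Lieb lemma and the compactness of $H^s(B)\hookrightarrow L^2(B)$ for a ball $B$.

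\subsection{Future directions of investigation}
The method uses no knowledge of whole-space extremals. It is therefore natural to try it on energies with nonquadratic growth, where no explicit extremals are available as test functions. On the other hand, it depends on the halfspace containing translates of itself, so the problem on bounded domains proposed in~\cite{DDPV} requires other ideas.

\subsection{Organization of the paper}
Section~\ref{secbound} contains the one estimate that we need. Theorem~\ref{gap} is proved in Section~\ref{secgap}, which shows the comparison in its simplest form and may be skipped. Theorem~\ref{main} and Corollary~\ref{sol} are proved in Sections~\ref{secmain} and~\ref{secsol}. The appendix states the two quoted results and checks that the energy space is a Hilbert space.

\section{A lower bound for the energy in terms of averages}\label{secbound}

All cubes are open. If $K$ is a cube of side $r$, H\"older's inequality gives
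\begin{equation}\label{holder}
\int_K|u|\le\|u\|_{L^p(K)}\,r^{n-\frac np}.
\end{equation}
An upper bound of this form on averages yields a lower bound on the energy.

\begin{lemma}\label{key}
Let $u:\R^n\to[0,+\infty)$ and $A,B\subseteq\R^n$ be measurable, and let $\delta>0$. Suppose that for every $x\in A$ and every $r>0$ there is a cube $K\subseteq B$ of side $r$, with a vertex at $x$, such that
\begin{equation}\label{small}
\int_Ku\le\delta\,r^{n-\frac np}.
\end{equation}
Then
\[
\E(u;A\times B)\ge\kappa\,\delta^{2-p}\int_Au^p,
\qquad\text{where }\ \kappa:=c_{n,s}\,2^{-p-1}\,n^{-\frac{n+2s}2}.
\]
\end{lemma}

\begin{proof}
Let $x\in A$ with $u(x)>0$. Define $r$ by $\delta r^{-n/p}=u(x)/2$, and let $K$ be the corresponding cube. The mean of $u$ over $K$ is at most $u(x)/2$, and $|x-y|\le\sqrt n\,r$ for $y\in K$. Hence, by Jensen's inequality,
\[
\frac{u(x)^2}4\le\frac1{r^n}\int_K(u(x)-u(y))^2\,dy
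\le n^{\frac{n+2s}2}\,r^{2s}\int_B\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy.
\]
Since $2sp/n=p-2$, we have $r^{2s}=(2\delta/u(x))^{p-2}$, and therefore
\[
\kappa\,\delta^{2-p}\,u(x)^p\le\frac{c_{n,s}}2\int_B\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy.
\]
This also holds when $u(x)=0$. Now integrate over $x\in A$.
\end{proof}

The Sobolev inequality is a special case. Let $u$ satisfy $\|u\|_{L^p(\R^n_+)}=1$. By~\eqref{holder}, the lemma applies to $|u|$ with $A=B=\R^n_+$, $\delta=1$ and $K=x+(0,r)^n$. Taking absolute values does not increase the energy, so $\E(u;\R^n_+\times\R^n_+)\ge\kappa$. Thus
\begin{equation}\label{pos}
\SN\ge\SR\ge\kappa>0.
\end{equation}

We also record what~\eqref{S} says after a vertical translation. For every $t\in\R$ and every measurable $u:\R^n\to\R$ that is $p$-integrable on $\{x_n>t\}$,
\begin{equation}\label{shift}
\E(u;Q_t)\ge\SN\Big(\int_{\{x_n>t\}}|u|^p\Big)^{\frac2p}.
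\end{equation}

\section{Proof of Theorem~\ref{gap}}\label{secgap}

\begin{proof}[Proof of Theorem~\ref{gap}]
The positivity of $\SR$ is part of~\eqref{pos}. Let $\|u\|_{L^p(\R^n)}=1$ and $m\in(0,1)$. By continuity, there is $t\in\R$ such that $\int_B|u|^p=m$, where $B:=\{x_n<t\}$. The sets $Q_t$ and $B\times B$ are disjoint, and $B$ is congruent to $\R^n_+$. So~\eqref{shift} and the definition of $\SR$ give
\[
\E(u;\R^n\times\R^n)\ge\SN\,(1-m)^{\frac2p}+\SR\,m^{\frac2p}.
\]
Put $\gamma:=\frac n{2s}$, so that $\frac2p=1-\frac1\gamma$. For $m:=\SR^\gamma/(\SN^\gamma+\SR^\gamma)$ the right-hand side equals $(\SN^\gamma+\SR^\gamma)^{1/\gamma}$. Taking the infimum over $u$ proves~\eqref{gapeq}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $\D$ be the space of measurable $u:\R^n\to\R$, modulo null sets, such that $u|_{\R^n_+}\in L^p(\R^n_+)$ and $\E(u)<+\infty$. With the norm $\E^{1/2}$, it is a Hilbert space that embeds continuously in $L^2_{\rm loc}(\R^n)$; see Lemma~\ref{hilbert}.

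\begin{proof}[Proof of Theorem~\ref{main}]
Since $p>2$, we can fix $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
\kappa\,\delta^2>(\SN+1)\,\delta^p.
\end{equation}

\noindent{\bf Step 1. Almost minimizers have a large average at the boundary.}
Let $u\ge0$ satisfy $\|u\|_{L^p(\R^n_+)}=1$ and $\E(u)\le\SN+\delta^p$. We claim that
\begin{equation}\label{cube}
\int_{z+(-r,r)^n}u>\delta\,r^{n-\frac np}
\qquad\text{for some $z\in\partial\R^n_+$ and some $r>0$.}
\end{equation}

Suppose not. By continuity, there is $t>0$ such that $\|u\|_{L^p(A)}=\delta$, where $A:=\{0<x_n<t\}$. Let $B:=\{x_n<t\}$. For $x\in A$ and $r>0$, the cube $K:=x-(0,r)^n$ lies in $B$, and it satisfies~\eqref{small}:
\begin{itemize}
\item if $r\le x_n$, then $K\subseteq A$, and we use~\eqref{holder};
\item if $r>x_n$, then $K\subseteq(x',0)+(-r,r)^n$, and we use the failure of~\eqref{cube}.
\end{itemize}
Lemma~\ref{key} therefore gives $\E(u;A\times B)\ge\kappa\delta^2$. Now $Q_t$ and $A\times B$ are disjoint subsets of $Q_0$. Hence, by~\eqref{shift} and~\eqref{delta},
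\[
\E(u)\ge\SN\,(1-\delta^p)^{\frac2p}+\kappa\delta^2
\ge\SN\,(1-\delta^p)+\kappa\delta^2>\SN+\delta^p.
\]
This contradiction proves~\eqref{cube}.
\medskip

\noindent{\bf Step 2. A nonzero weak limit.}
Let $u_k$ be a minimizing sequence for~\eqref{S}. After taking absolute values and dropping finitely many terms, Step~1 applies to each $u_k$ and provides $z_k\in\partial\R^n_+$ and $r_k>0$. Replace $u_k(x)$ by $r_k^{n/p}\,u_k(z_k+r_kx)$. This changes neither $\E(u_k)$ nor $\|u_k\|_{L^p(\R^n_+)}$, and~\eqref{cube} becomes
\[
\int_{(-1,1)^n}u_k>\delta.
\]
Along a subsequence, $u_k$ converges weakly in $\D$ to some $u$. Integration over $(-1,1)^n$ is a bounded linear functional on $\D$, so $\int_{(-1,1)^n}u\ge\delta$. Thus $u\ne0$ in $\D$, that is, $\E(u)>0$.
\medskip

\noindent{\bf Step 3. The limit is a minimizer.}
By Lemma~\ref{rellich}, $u_k\to u$ in $L^2$ on every ball contained in $\R^n_+$. Along a further subsequence, $u_k\to u$ almost everywhere in $\R^n_+$. Let $a:=\int_{\R^n_+}|u|^p\in[0,1]$. The weak convergence in $\D$ and Lemma~\ref{bl} give, respectively,
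\[
\E(u_k-u)\to\SN-\E(u)
\qquad\text{and}\qquad
\int_{\R^n_+}|u_k-u|^p\to1-a.
\]
Applying~\eqref{shift} with $t=0$ to $u_k-u$, we obtain $\SN-\E(u)\ge\SN(1-a)^{2/p}\ge\SN(1-a)$. Together with~\eqref{shift} for $u$, this yields
\[
\SN\,a^{\frac2p}\le\E(u)\le\SN\,a.
\]
Since $\E(u)>0$, we have $a>0$. Since $p>2$, the inequality $a^{2/p}\le a$ then forces $a=1$. Hence $\|u\|_{L^p(\R^n_+)}=1$ and $\E(u)=\SN$.
\end{proof}

\section{Proof of Corollary~\ref{sol}}\label{secsol}

The scalar product of $\D$ is
\[
\langle u,\phi\rangle:=\frac{c_{n,s}}2\iint_{Q_0}\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{n+2s}}\,dx\,dy.
\]
In accordance with the integration by parts formula of~\cite{DRV}, a nonnegative $w\in\D$ is called a weak solution of~\eqref{pb} if $\langle w,\phi\rangle=\int_{\R^n_+}w^{p-1}\phi$ for all $\phi\in\D$.

\begin{proof}[Proof of Corollary~\ref{sol}]
Let $u$ be a minimizer for~\eqref{S}. Replacing it by $|u|$, we may take $u\ge0$. For $\phi\in\D$, the function
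\[
\varepsilon\longmapsto\E(u+\varepsilon\phi)-\SN\,\|u+\varepsilon\phi\|^2_{L^p(\R^n_+)}
\]
is nonnegative, and it is differentiable and equal to zero at $\varepsilon=0$. Its derivative therefore vanishes there, which means that $\langle u,\phi\rangle=\SN\int_{\R^n_+}u^{p-1}\phi$. So $w:=\SN^{1/(p-2)}u$ is a weak solution, and it is nontrivial in $\R^n_+$ by~\eqref{pos}.
\end{proof}

\appendix

\section{Auxiliary material}

\subsection{Two classical results}
The following are the results that we quote without proof.

\begin{lemma}[{\cite[Theorem~7.1]{DPV}}]\label{rellich}
Let $B\subset\R^n$ be a ball. If $\|f_k\|_{L^2(B)}$ and $\E(f_k;B\times B)$ are bounded, then a subsequence of $f_k$ converges in $L^2(B)$.
\end{lemma}

\begin{lemma}[Brezis--Lieb~\cite{BL}]\label{bl}
If $f_k$ is bounded in $L^p(\R^n_+)$ and $f_k\to f$ almost everywhere in $\R^n_+$, then $\int_{\R^n_+}\big(|f_k|^p-|f_k-f|^p\big)\to\int_{\R^n_+}|f|^p$.
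\end{lemma}

\subsection{The energy space}
The Hilbert structure of $\D$ is known (see \cite[Section~4]{MN}, and \cite[Proposition~3.1]{DRV} for bounded domains). We include the routine verification.

\begin{lemma}\label{hilbert}
The space $\D$ with the norm $\E^{1/2}$ is a Hilbert space. For each $R>0$ there is $C=C(n,s,R)$ such that $\|u\|_{L^2(B_R)}^2\le C\,\E(u)$ for all $u\in\D$, where $B_R:=\{|x|<R\}$.
\end{lemma}

\begin{proof}
By~\eqref{pos}, we have $\kappa\|u\|^2_{L^p(\R^n_+)}\le\E(u)$ on $\D$. For distinct points $x\in B_R\cap\R^n_+$ and $y\in B_R$,
\[
u(y)^2\le2u(x)^2+2(2R)^{n+2s}\,\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}.
\]
Integrate in both variables and use H\"older's inequality on the first term on the right. This gives the $L^2(B_R)$ bound. In particular, $\E$ is a positive definite quadratic form on $\D$.

By these two bounds, a Cauchy sequence $u_k$ in $\D$ converges to some $u$ in $L^2_{\rm loc}(\R^n)$ and in $L^p(\R^n_+)$. A subsequence $u_{k_j}$ converges almost everywhere in $\R^n$. By Fatou's lemma, $\E(u_k-u)\le\liminf_{j}\E(u_k-u_{k_j})$, and the right-hand side tends to zero as $k\to+\infty$. Hence $u\in\D$ and $u_k\to u$ in $\D$.
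\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CTW} E.~Cinti, M.~Talluri and T.~Weth, \emph{Existence and non-existence results for a fractional Lane-Emden equation with nonlocal Neumann conditions}, arXiv:2608.11842 (2026).

\bibitem{DDPV} A.~DelaTorre, S.~Dipierro, A.~Pistoia and E.~Valdinoci, \emph{A fractional critical problem in the halfspace with Neumann conditions}, arXiv:2608.12890 (2026).

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{DRV} S.~Dipierro, X.~Ros-Oton and E.~Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam. \textbf{33} (2017), 377--416.

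\bibitem{H} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{L} E.~H.~Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{MN} R.~Musina and A.~I.~Nazarov, \emph{Sobolev inequalities for fractional Neumann Laplacians on half spaces}, Adv. Calc. Var. \textbf{14} (2021), 127--145; arXiv:1708.01567.

\bibitem{PP} G.~Palatucci and A.~Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 799--829.

\bibitem{VS} J.~Van Schaftingen, \emph{Interpolation inequalities between Sobolev and Morrey--Campanato spaces: a common gateway to concentration-compactness and Gagliardo--Nirenberg interpolation inequalities}, Port. Math. \textbf{71} (2014), 159--175; arXiv:1308.1794.

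\end{thebibliography}

\end{document}
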